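\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title[Siblings and fragile pairs]{Siblings of an $\aleph_0$-categorical structure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two relational structures are \emph{siblings} if each embeds into the other. Laflamme, Pouzet, Sauer and Woodrow showed that a countable $\aleph_0$-categorical relational structure has, up to isomorphism, one sibling if it is finitely partitionable and infinitely many otherwise.

We give a short proof of this theorem, for finite and infinite signatures alike. Siblings are told apart by a single integer, their number of \emph{fragile pairs}. The only model-theoretic results used are the compactness, L\"owenheim--Skolem and Ryll-Nardzewski theorems.
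\end{abstract}

\maketitle

\section{Introduction}

Two relational structures are \emph{siblings} if each embeds into the other, and $\sib(R)$ denotes the number of isomorphism types of siblings of $R$. A conjecture of Thomass\'e \cite{thomasse} predicted that $\sib(R)\in\{1,\aleph_0,2^{\aleph_0}\}$ whenever $R$ and its signature are countable. Some hypothesis on $R$ is in fact needed, since Abdi, Laflamme, Tateno and Woodrow \cite{ALTW} have constructed trees with any prescribed finite non-zero number of siblings.

The purpose of this paper is to give a new proof of the main theorem of Laflamme, Pouzet, Sauer and Woodrow \cite{LPSW}. A structure is \emph{finitely partitionable} if its domain can be split into finitely many blocks so that all permutations mapping each block onto itself are automorphisms.

\begin{theorem}[\cite{LPSW}, Theorem 1.1]\label{thm:main}
Let $R$ be a countable $\aleph_0$-categorical relational structure. If $R$ is finitely partitionable then $\sib(R)=1$. Otherwise $\sib(R)$ is infinite.
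\end{theorem}

This result has its origin in a theorem of Hodkinson and Macpherson \cite{HM}: in a finite signature, the countable structures determined by their finite restrictions are exactly the finitely partitionable ones.

The proof in \cite{LPSW} passes to a model companion by Saracino's theorem \cite{saracino}, and then divides into cases according to the monomorphic decomposition. It relies on Cameron's classification of the closed highly homogeneous groups, on Frasnay's theory of bichains and on a partition theorem of Galvin. For finite signatures, Braunfeld and Laskowski \cite{BL} gave a second proof, based on the theory of mutually algebraic structures, as part of a complete determination of $\sib(R)$. The proof below uses none of these tools, and one construction handles all the structures which are not finitely partitionable.

\subsection{The idea of the proof}

Call two elements \emph{close} if either can be substituted for the other, the remaining elements staying in place. A close pair in a sibling of $R$ is \emph{fragile} if some embedding into $R$ sends it to a pair which is not close.

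Two examples show why fragile pairs are worth counting. In a chain, distinct elements are close when they are consecutive. Inserting $n$ points into an irrational cut of $\Q$ gives a sibling of $\Q$ with exactly $n-1$ fragile pairs. Next, let $R$ be the graph made of infinitely many disjoint edges. Its close pairs are its edges, and none of them is fragile. Adding $n$ isolated vertices gives a sibling with exactly $\binom n2$ fragile pairs.

In general, we first pass to a sibling with no fragile pair. We then add $n$ indiscernible elements. Consecutive ones form fragile pairs, and the main point is that each new element is close to at most one old element. So the number of fragile pairs is finite and at least $n-1$.

The plan of adding finitely many indiscernible elements to a well-chosen sibling comes from Section 6 of \cite{LPSW}. There it covers one of the cases, and the extensions are distinguished by the sizes of their monomorphic components. Closeness is a variant of the equivalence defining those components, and of the exchangeability relation of \cite{BL}. Lemma \ref{lem:nofragile} imitates the usual construction of existentially closed structures (see \cite{hodges}), Lemma \ref{lem:sequence} is the usual construction of a Morley sequence from an ultrafilter, and Lemma \ref{lem:swap} uses a familiar exchange from pebble motion on graphs (see \cite{KMS}). Our contribution is the use of fragile pairs as an invariant, and their count in Subsection \ref{sub:count}.

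\subsection{Structure of the paper}

Section \ref{sec:basic} fixes the terminology. Section \ref{sec:partition} deals with finitely partitionable structures, and Section \ref{sec:fragile} with the others. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. In Section \ref{sec:conclusion} we extend the argument to universal structures of finite signature.

\section{Basic definitions}\label{sec:basic}

A \emph{relational structure} $R=(E,(\rho_i)_{i\in I})$ consists of a set $E$, its \emph{domain}, and a family of relations of finite arity on $E$. The set $I$ is finite or countable, and the arities need not be bounded. Theorem \ref{thm:main} is trivial for finite $E$, so countable structures are taken to be infinite.

We write $R_{\restriction A}$ for the \emph{restriction} of $R$ to a subset $A$ of $E$. A \emph{local isomorphism} of $R$ is an isomorphism between two restrictions of $R$, finite or not. An injective partial map is a local isomorphism as soon as all its finite restrictions are. An \emph{embedding} of $S$ into $R$ is an isomorphism of $S$ onto a restriction of $R$. A \emph{pair} is a two-element set.

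\subsection{Categoricity}

A countable structure $R$ is \emph{$\aleph_0$-categorical} if every countable model of its complete theory is isomorphic to $R$. We need two standard facts.

\begin{lemma}\label{lem:categorical}
Let $R$ be countable and $\aleph_0$-categorical.
\begin{enumerate}[(a)]
\item Every binary relation invariant under $\Aut(R)$ is defined in $R$ by a first order formula without parameters.
\item A countable structure $S$ embeds into $R$ provided that all its finite restrictions do.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Ryll-Nardzewski theorem (\cite{hodges}, Section 7.3), $\Aut(R)$ has finitely many orbits on $E^2$, each definable without parameters.

(b) The theory of $R$ together with the diagram of $S$ is finitely satisfiable. It therefore has a countable model, and this is a copy of $R$ extending $S$.
\end{proof}

\subsection{Twins and close elements}

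Let $R$ be any relational structure, with domain $E$. Elements $a,b$ are \emph{twins} if $a=b$ or the transposition $(a\,b)$ is an automorphism of $R$. This is an equivalence relation, since $(a\,c)=(a\,b)(b\,c)(a\,b)$ for distinct $a,b,c$.

\begin{lemma}\label{lem:twins}
An injective partial map which sends each element of its domain to a twin of that element is a local isomorphism. In particular, $R$ is finitely partitionable if and only if it has finitely many twin classes.
\end{lemma}

\begin{proof}
On each finite set, such a map agrees with a product of transpositions of twins. This proves the first assertion, and shows that the twin classes can serve as blocks if there are finitely many. Conversely, each block of a partition witnessing finite partitionability lies within a twin class.
\end{proof}

For distinct $a,b\in E$, let
\[
[a\to b]\colon E\setminus\{b\}\longrightarrow E\setminus\{a\}
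\]
be the bijection which sends $a$ to $b$ and fixes the other elements. We say that $a$ and $b$ are \emph{close in $R$} if $[a\to b]$ is a local isomorphism of $R$. We also declare every element close to itself. Closeness is symmetric, because $[b\to a]$ is the inverse of $[a\to b]$, and it is preserved by isomorphisms. Elements which are close in $R$ are close in every restriction of $R$ containing them.

\section{Finitely partitionable structures}\label{sec:partition}

In this section we prove the easy half of Theorem \ref{thm:main}, and a criterion needed for the other half. Neither requires categoricity.

\begin{proposition}\label{prop:one}
If $R$ is finitely partitionable then $\sib(R)=1$.
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_k$ be the twin classes of $R$. Up to isomorphism, a sibling of $R$ is a restriction $R_{\restriction X}$, where $X$ contains the image of an embedding $f$ of $R$ into itself.

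If $f(a)$ and $f(b)$ are twins in $R$, they are twins in the image of $f$, so $a$ and $b$ are twins. Hence no class meets two of the $k$ non-empty sets $f(E_i)$. As there are only $k$ classes, there is a permutation $\pi$ with $f(E_i)\subseteq E_{\pi(i)}$ for all $i$. If $m\geq 1$ is the order of $\pi$, then $f^m$ maps $E_i$ injectively into $X\cap E_i$, so these two sets have the same cardinality. Choose for each $i$ a bijection of $E_i$ onto $X\cap E_i$. By Lemma \ref{lem:twins}, the union of these bijections is an isomorphism of $R$ onto $R_{\restriction X}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that the domain of $R$ has a finite subset $F$ such that every element is close to some member of $F$. Then $R$ is finitely partitionable.
\end{proposition}

This rests on the following observation.

\begin{lemma}\label{lem:swap}
If $a$ is close to infinitely many elements, then all of them are twins of $a$.
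\end{lemma}

\begin{proof}
Let $b\neq a$ be close to $a$, and let $X$ be a finite set containing $a$ and $b$. Pick distinct $u,v\notin X$ close to $a$. Keeping $X\setminus\{a,b\}$ fixed, move $(a,b)$ as follows:
\[
(a,b)\to(u,b)\to(u,a)\to(u,v)\to(a,v)\to(b,v)\to(b,a).
\]
Each step replaces one element by a close element which is not currently in use, so each step is a local isomorphism. Their composition is the restriction of $(a\,b)$ to $X$. Since $X$ is arbitrary, $(a\,b)$ is an automorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
For each $a\in F$, the set of elements close to $a$ is either finite or, by Lemma \ref{lem:swap}, contained in one twin class. So there are finitely many twin classes, and Lemma \ref{lem:twins} applies.
\end{proof}

\section{Structures which are not finitely partitionable}\label{sec:fragile}

Throughout this section $R$ is a countable $\aleph_0$-categorical structure, with domain $E$, which is not finitely partitionable.

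Let $S$ be a structure embeddable into $R$. A pair $\{a,b\}$ is \emph{fragile in $S$} if $a$ and $b$ are close in $S$ and there is an embedding $f$ of $S$ into $R$ such that $f(a)$ and $f(b)$ are not close in $R$. Here $R$ may of course be replaced by any isomorphic copy. The number $\fr(S)$ of fragile pairs depends only on the isomorphism type of $S$. Restricting $f$, we see that
\begin{equation}\label{eq:heredity}
\text{a fragile pair of $S$ is fragile in each restriction of $S$ containing it.}
\end{equation}
Our goal is the following.

\begin{theorem}\label{thm:count}
For every integer $n\geq 2$, $R$ has a sibling $S$ such that
\[
n-1\leq \fr(S)\leq \binom n2+n.
\]
\end{theorem}

\subsection{Removing the fragile pairs}

\begin{lemma}\label{lem:nofragile}
Some sibling $M$ of $R$ has no fragile pair.
\end{lemma}

\begin{proof}
List the two-element subsets of $\N\times\N$ as $p_0,p_1,\dots$, each occurring infinitely often. We build copies $R_0,R_1,\dots$ of $R$, each extending the previous one, with the domain of $R_k$ contained in $\N\times\{0,\dots,k\}$. Start with any such $R_0$.

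Suppose that $p_k$ is a fragile pair of $R_k$, witnessed by an embedding $f$ into $R$. Rename the elements of $R$, giving each $f(x)$ the name $x$ and taking the other names from $\N\times\{k+1\}$. This yields a copy $R_{k+1}$ of $R$ which extends $R_k$ and in which $p_k$ is not close. If $p_k$ is not a fragile pair of $R_k$, set $R_{k+1}=R_k$.

The union $M$ of the $R_k$ extends $R_0$, and embeds into $R$ by Lemma \ref{lem:categorical}(b). So it is a sibling of $R$. Suppose that $p$ is fragile in $M$, and choose $k$ such that $p=p_k$ and $p$ lies in the domain of $R_k$. By \eqref{eq:heredity}, $p$ is fragile in $R_k$. Then $p$ is not close in $R_{k+1}$, hence not close in $M$, a contradiction.
\end{proof}

\subsection{Adding indiscernible elements}

\begin{lemma}\label{lem:sequence}
For every $n\geq 2$ there are an extension $R^*$ of $R$, isomorphic to $R$, and distinct elements $c_1,\dots,c_n$ of $R^*$ outside $E$, such that:
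\begin{enumerate}[(a)]
\item no $c_i$ is close in $R^*$ to an element of $E$, or to $c_j$ with $j\neq i$;
\item for $1\leq i<n$, the elements $c_i$ and $c_{i+1}$ are close in the restriction of $R^*$ to $E\cup\{c_1,\dots,c_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in E$, let $X_a$ be the set of elements which are not close to $a$ in $R$. By Proposition \ref{prop:criterion}, any finitely many of these sets have a common element. Hence some ultrafilter $\U$ on $E$ contains them all. Write $(\U x)\,P(x)$ for the statement $\{x\in E: P(x)\}\in\U$. This quantifier commutes with negation and conjunction, implies the existential quantifier, and may be erased when $P$ does not depend on $x$.

Let $p$ be the set of first order formulas $\varphi(x_1,\dots,x_n)$, with parameters in $E$, such that
\[
(\U x_1)\cdots(\U x_n)\quad R\models\varphi(x_1,\dots,x_n).
\]
Then $p$ contains each formula or its negation, and every finite subset of $p$ is satisfied in $R$. By the compactness and L\"owenheim--Skolem theorems, $p$ is realized by a tuple $(c_1,\dots,c_n)$ in a countable elementary extension $R^*$ of $R$. By categoricity, $R^*$ is isomorphic to $R$.

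(a) By Lemma \ref{lem:categorical}(a), a formula $\gamma(x,y)$ without parameters defines closeness in $R$, and hence also in its copy $R^*$. Since every $X_a$ belongs to $\U$, the set $p$ contains $\neg\gamma(a,x_i)$ for all $a\in E$ and all $i$, and $\neg\gamma(x_i,x_j)$ for all $i<j$. This gives (a). As every element is close to itself, the $c_i$ are distinct and lie outside $E$.

(b) Delete one entry from $(c_1,\dots,c_n)$. Erasing the corresponding quantifier, we see that the remaining tuple satisfies a formula $\psi(y_1,\dots,y_{n-1})$ with parameters in $E$ exactly when
\[
(\U y_1)\cdots(\U y_{n-1})\quad R\models\psi(y_1,\dots,y_{n-1}).
\]
This condition does not depend on which entry was deleted. Comparing the deletion of $c_{i+1}$ with that of $c_i$ shows that $[c_i\to c_{i+1}]$ is a local isomorphism of the restriction of $R^*$ to $E\cup\{c_1,\dots,c_n\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}\label{sub:count}

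Let $M$ be given by Lemma \ref{lem:nofragile}. Since $M$ embeds into $R$, we may suppose that $M=R_{\restriction A}$ with $A\subseteq E$. Let $R^*$ and $C=\{c_1,\dots,c_n\}$ be given by Lemma \ref{lem:sequence}, and set
\[
S=R^*_{\restriction A\cup C}.
\]
This structure lies between $M$ and $R^*$, so it is a sibling of $R$. By Lemma \ref{lem:sequence}, the $n-1$ pairs $\{c_i,c_{i+1}\}$ are close in $S$ but not in $R^*$. They are therefore fragile, which gives the lower bound.

\begin{claim}\label{claim:one}
Each $c\in C$ is close in $S$ to at most one element of $A$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:one}]
Suppose that $c$ is close in $S$ to distinct $a,b\in A$. Applying $[a\to c]$ and then $[c\to b]$ to $A\setminus\{b\}$ gives a local isomorphism which sends $a$ to $b$ and fixes $A\setminus\{a,b\}$. Thus $a$ and $b$ are close in $M$.

On the other hand, the restriction of $[a\to c]$ to $A$ is an embedding of $M$ into $S$, hence into $R^*$. It sends $\{a,b\}$ to $\{c,b\}$, which is not close in $R^*$ by Lemma \ref{lem:sequence}(a). So $\{a,b\}$ is fragile in $M$, contrary to the choice of $M$.
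\end{proof}

By \eqref{eq:heredity}, no fragile pair of $S$ is contained in $A$. At most $\binom n2$ are contained in $C$, and by Claim \ref{claim:one} at most $n$ meet both $A$ and $C$. This gives the upper bound. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

If $R$ is finitely partitionable, then $\sib(R)=1$ by Proposition \ref{prop:one}. If it is not, then by Theorem \ref{thm:count} the isomorphism invariant $\fr$ takes arbitrarily large finite values on the siblings of $R$. Hence $\sib(R)$ is infinite. \qed

\section{Conclusion}\label{sec:conclusion}

\subsection{An extension to universal structures}

The \emph{age} of a structure is the set of isomorphism types of its finite restrictions. A countable structure is \emph{universal for its age} if it embeds all countable structures having that age. Our argument also proves the following part of a result of Braunfeld and Laskowski (\cite{BL}, Corollary 1.2).

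\begin{theorem}\label{thm:universal}
The conclusion of Theorem \ref{thm:main} holds for every countable structure $R$ of finite signature which is universal for its age.
\end{theorem}

\begin{proof}
Categoricity was used in three ways. First, the union $M$ in Lemma \ref{lem:nofragile} had to embed into $R$. It still does, because it has the same age as $R$. Second, one formula had to define closeness in both $R$ and $R^*$. In a finite signature, a single universal formula defines closeness in all structures.

Third, we used $R^*\cong R$ in Subsection \ref{sub:count}. Since embeddings send pairs which are not close to pairs which are not close, an embedding of $R^*$ into $R$ serves equally well. Such an embedding exists because, in a finite signature, an elementary extension of $R$ has the same age as $R$.
\end{proof}

In particular, suppose that $R$ is countable, has finite signature, and is isomorphic to every countable structure with the same age. Then $R$ is universal for its age and has one sibling, so it is finitely partitionable. This is the difficult implication in the theorem of Hodkinson and Macpherson \cite{HM}.

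\subsection{The exact number of siblings}

An integer invariant cannot distinguish $\sib(R)=\aleph_0$ from $\sib(R)=2^{\aleph_0}$. For that further question, which is not part of Theorem \ref{thm:main}, we refer to the sufficient conditions for $\sib(R)=2^{\aleph_0}$ in Theorem 7.1 of \cite{LPSW}, and to the complete answer for finite signatures in \cite{BL}.

\end{document}
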